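# Rank Tests against a Shared Control with Exact False Discovery Rate Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many studies compare a large number of groups with one control sample and report the groups chosen by the Benjamini–Hochberg procedure. For one-sided tests on normal data, this controls the false discovery rate. Without a model, the guarantee has been known only for groups of size one and for tests based on a single order statistic of each group, whose efficiency at the normal distribution is at most $2/\pi$. We ask whether it can hold for efficient rank tests. We first show that classical tests do not inherit it: the exact log-rank test can exceed the nominal level, and another one-sided rank test has false discovery rate arbitrarily close to one. We then propose *sequential conformal rank tests*, in which each test observation is ranked and then added to the calibration sample. With these tests the procedure controls the false discovery rate for all sample sizes and all distributions. They have the same Pitman efficiency as the Wilcoxon, normal scores and log-rank tests, and they have a deterministic version with the same properties.

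*Keywords:* Conformal $p$-value; Distribution-free; Many-to-one comparisons; Positive regression dependence; Sequential ranks; Virtual threshold.

## 1 Introduction

Multi-arm trials, genetic perturbation screens and online experiments often compare every treatment with the same control sample. The outcomes are frequently skewed or heavy-tailed, so a rank test is used for each comparison, and the $p$-values are passed to the Benjamini–Hochberg (BH) procedure (Benjamini and Hochberg, 1995). Since all the tests use the same controls, these $p$-values are dependent.

Suppose we observe controls $Y=(Y_1,\dots,Y_n)$, which serve as the calibration sample, and test groups $X_j=(X_{j1},\dots,X_{jk_j})$ for $j\in[m]=\{1,\dots,m\}$. We want to find the groups whose values tend to exceed the controls. Given $p$-values $p_1,\dots,p_m$ and a level $\alpha\in(0,1)$, the BH procedure selects
$$
\hat{\mathcal S}=\{j:p_j\le \alpha\hat\kappa/m\},\qquad \hat\kappa=\max\bigl\{r\ge0:\ |\{j:p_j\le\alpha r/m\}|\ge r\bigr\}. \tag{1}
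$$
If $\mathcal H_0$ is the set of null groups and $m_0=|\mathcal H_0|$, the false discovery rate is
$$
\mathrm{FDR}=\mathbb E\left[\frac{|\hat{\mathcal S}\cap\mathcal H_0|}{\max\{|\hat{\mathcal S}|,1\}}\right].
$$

Benjamini and Yekutieli (2001) proved that $\mathrm{FDR}\le\alpha m_0/m$ for one-sided comparisons of normal means with a control. Distribution-free counterparts are much narrower. Bates et al. (2023) covered the case $k_j=1$. Lee et al. (2025) covered larger groups when each group is represented by one prespecified order statistic. At the normal distribution, such a test needs at least $\pi/2$ times as many observations as the $t$-test. To the best of our knowledge, the following question has remained open.

> Are there fully efficient distribution-free tests against a shared control for which the BH procedure controls the FDR in finite samples?

We answer it affirmatively, starting from the selective conformal method of Bao et al. (2024). That method treats test and calibration points alike and conditions on their pooled values. It then replaces the data-driven selection threshold by a *virtual* threshold that does not see the test point. When the threshold depends on the calibration sample, as $\hat\kappa$ does, their analysis also hides one calibration point from it, at the cost of an error term. Exchanging a whole group with the controls moves many calibration points at once, so we handle this last step differently. We describe the split of the pooled sample by independent coordinates in which the virtual threshold is monotone.

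These coordinates are the sequential conformal ranks
$$
u_{ja}=\frac{\rho_{ja}+V_{ja}}{n+a},\qquad \rho_{ja}=|\{i:Y_i<X_{ja}\}|+|\{b<a:X_{jb}<X_{ja}\}|, \tag{2}
$$
where the $V_{ja}$ are independent $\mathrm{Unif}(0,1)$ variables, independent of the data. For a score function $J$, our statistic is
$$
T_j=\sum_{a=1}^{k_j}\frac{J(u_{ja})}{n+a}. \tag{3}
$$

We make four contributions. First, we show that monotone one-sided rank tests do not guarantee FDR control, even up to a constant factor. Second, we prove that $\mathrm{FDR}\le\alpha m_0/m$ for the tests based on (3), for all $n$, $m$ and $k_j$. Third, we show that these tests lose no Pitman efficiency and that their randomization can be removed. Fourth, we extend the guarantee to comparisons within a data-selected subpopulation and to confidence bounds for the selected groups.

## 2 Connections to earlier work

Comparisons with a control go back to Dunnett (1955) for normal data and to Steel (1959) for rank sums, both with familywise error control. For the FDR, the usual sufficient condition is positive regression dependence on the nulls, or PRDS (Benjamini and Yekutieli, 2001). Results for single test points are due to Bates et al. (2023), Mary and Roquain (2022) and Marandon et al. (2024). The closest work is Lee et al. (2025), who proved PRDS for their order-statistic $p$-values by constructing ordered rank vectors. Small changes to such $p$-values can matter: Lim (2026) showed that BH fails for weighted conformal $p$-values.

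There are two general remedies, both of which change the procedure. Dividing $\alpha$ by $\sum_{r\le m}1/r$ is valid under any dependence, and this factor is unavoidable in general (Guo and Rao, 2008). Conditional calibration (Fithian and Lei, 2022) can be applied to permutation tests, but it recalibrates each hypothesis separately and may require a randomized pruning step. Our results concern the unmodified procedure (1).

Several of our tools are classical. Sequential ranks are independent under exchangeability (Barndorff-Nielsen, 1963), a fact that underlies online conformal prediction (Vovk et al., 2005). Mason (1981) used a weighted sum essentially of the form (3) to prove limit theorems for linear rank statistics. Leave-one-out thresholds appear in Ferreira and Zwinderman (2006), and our telescoping step follows Benjamini and Yekutieli (2001) and Blanchard and Roquain (2008). Our new observation is that every control value is monotone in the sequential ranks. This allows a theorem of Efron (1965) to control the dependence between different groups.

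## 3 Sequential conformal rank tests

### 3.1 Problem statement

We place no condition on the non-null groups. For the null groups we assume the following.

**Assumption 1.** For each $j\in\mathcal H_0$ there is a random vector $X_j'\in\mathbb R^{k_j}$ such that:

1. given $(X_l)_{l\ne j}$, the entries of $(Y,X_j')$ are exchangeable and almost surely distinct;
2. $X_{ja}\le X'_{ja}$ for all $a$, and the entries of $X_j$ and $X_j'$ have the same relative order.

The case $X_j'=X_j$ is the usual null hypothesis of exchangeability. The assumption also covers the composite one-sided null. Suppose the samples are independent, each is i.i.d., and their continuous distribution functions satisfy $F_j\ge F_0$. Then we may take $X'_{ja}=F_0^{-1}(F_j(X_{ja}))$. Under exchangeability, ties can be broken at random, since only the ordering of the observations is used.

### 3.2 Classical rank tests

Call a rank statistic *monotone* if it is nondecreasing in each test observation and nonincreasing in each control. Its exact $p$-value is its upper tail probability under exchangeability. Raising a control then raises all $m$ $p$-values together, which suggests that BH should be safe. The next theorem shows that it is not.

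**Theorem 1.** Let the controls and the null groups consist of independent $\mathrm{Unif}(0,1)$ variables, and apply BH to exact $p$-values.

(a) For all $\alpha,\varepsilon\in(0,1)$ there are $n$, $m$, a common group size $k$ and a monotone rank statistic such that $\mathrm{FDR}>1-\varepsilon$ when all groups are null.

(b) For the Savage (log-rank) statistic with $k=2$ and any $\alpha\le1/2000$, there are $n$, $m$ and non-null distributions such that $\mathrm{FDR}>\alpha$.

Part (a) rules out any constant correction for monotone rank tests. The excess exhibited in (b) is small, but it shows that no exact theorem covers the standard linear rank tests.

### 3.3 The proposed procedure

Let $J=G^{-1}$, where $G$ is a distribution function with a log-concave density. The uniform, normal and exponential distributions give the Wilcoxon, normal and Savage scores. Let $H_j$ be the distribution function of (3) when the $u_{ja}$ are independent and uniform. For normal scores, $H_j$ is the centred normal distribution with variance $\sum_a(n+a)^{-2}$.

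**Algorithm 1** (Sequential conformal rank tests with BH selection).

*Input:* controls $Y$, groups $X_1,\dots,X_m$, score function $J$, level $\alpha$.

- **Step 1** (Ranking). For each group, start from the original controls and compute $u_{j1},\dots,u_{jk_j}$ by (2).
- **Step 2** (Calibration). Compute $T_j$ by (3) and set $p_j=1-H_j(T_j)$.
- **Step 3** (Selection). Apply (1).

*Output:* the selected set $\hat{\mathcal S}$.

**Theorem 2.** Under Assumption 1, Algorithm 1 satisfies $\mathrm{FDR}\le\alpha m_0/m$. If $X_j'=X_j$ for all $j\in\mathcal H_0$, the $p$-values are also PRDS. That is, $\mathbb P\{(p_1,\dots,p_m)\in D\mid p_j=t\}$ is nondecreasing in $t$ for every increasing set $D$ and every $j\in\mathcal H_0$.

The reason is as follows. Fix a null group and condition on its values pooled with the controls. If its sequential ranks rise, the controls must occupy lower positions in the pooled sample. Every other group then looks more significant, so the virtual threshold rises. The sequential ranks are independent and their scores are log-concave. Hence conditioning on a larger value of $T_j$ raises all of them at once, in the sense of stochastic order.

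**Remark 3.1.** When $k_j=1$, $p_j$ is the smoothed conformal $p$-value, so Theorem 2 extends the result of Bates et al. (2023). The proof allows any positive weights in (3). The weights $1/(n+a)$ are chosen for efficiency.

## 4 Derandomization, efficiency and selection

### 4.1 A deterministic version

The $p$-value $p_j$ depends on the order in which group $j$ is listed and on the $V_{ja}$. Hold the data fixed, and let $\mathbb P^*$ denote probability over a uniformly random order and fresh $V_{ja}$. Following the quantile aggregation of Meinshausen et al. (2009), define for $\gamma\in(0,1)$
$$
\tilde p_j=q_j/\gamma,\qquad q_j=\inf\{t:\mathbb P^*(p_j\le t)\ge\gamma\}. \tag{4}
$$
This is a deterministic function of the ranks and does not depend on the listing order.

**Theorem 3.** Under Assumption 1, BH applied to $\tilde p_1,\dots,\tilde p_m$ satisfies $\mathrm{FDR}\le\alpha m_0/m$. The same holds if $\mathbb P^*$ is replaced by the empirical distribution of any fixed number of independent draws for each group.

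### 4.2 Efficiency

Standardize $J$ so that $\int_0^1J=0$ and $\int_0^1J^2=1$; this does not change $p_j$. The classical statistic $S_j$ is the sum of the scores $e_r=\mathbb E J(W_{(r)})$ over the ranks $r$ of group $j$ in $(Y,X_j)$. Here $W_{(r)}$ is the $r$th order statistic of $n+k_j$ uniform variables. Write $p_j^{\rm cl}$ for its exact $p$-value.

For independent uniform variables $V,W_1,W_2,\dots$, let
$$
U_N=\frac{|\{i<N:W_i<W_N\}|+V}{N},\qquad c_N=\mathbb E\{J(U_N)J(W_N)\}.
$$
Put $\bar c_n=\inf_{N>n}c_N$, $\epsilon_n=\{2(1-\bar c_n)\}^{1/2}$ and $\eta_n=\epsilon_n+2\epsilon_n^{2/3}$.

**Theorem 4.** (a) Suppose the entries of $(Y,X_j)$ are i.i.d. and continuous. Then, for every $k_j$,
$$
\operatorname{Corr}(T_j,S_j)\ge\bar c_n,\qquad \mathbb E|p_j-p_j^{\rm cl}|\le\eta_n .
$$
Moreover $\bar c_n\to1$, and $\bar c_n=n/(n+1)$ for Wilcoxon scores.

(b) Fix $m$ and let $n\to\infty$, with arbitrary group sizes. Consider any sequence of laws contiguous to one under which all observations are i.i.d. and continuous. With probability tending to one, BH selects the same set from $(p_j)$ as from $(p_j^{\rm cl})$. The same holds for $(\tilde p_j)$ with $\gamma=1-\eta_n^{1/2}$.

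Location alternatives $F_j(x)=F_0(x-\delta_j/\sqrt{k_j})$ are contiguous when $F_0$ has finite Fisher information (Hájek and Šidák, 1967). The new tests therefore have the Pitman efficiencies of the classical ones. Together, Theorems 2–4 answer the question posed in Section 1.

### 4.3 Inference after selection

Suppose each unit also has a covariate, and the comparison is restricted to a region $\hat A$ chosen from the data. An example is the set of biomarker values above a pooled quantile. As in Bao et al. (2024), we apply the same selection to the controls and to the test groups.

**Proposition 1.** Let the control sample and the groups be independent i.i.d. samples, with a common covariate distribution and continuous conditional outcome distributions. Let $\hat A$ be a function of the unordered collection of all covariates. Call group $j$ null if its conditional outcome distribution equals that of the controls throughout $\hat A$. Then Algorithm 1, applied to the units with covariate in $\hat A$, has $\mathrm{FDR}\le\alpha$. Here $p_j=1$ if group $j$ or the control sample has no selected unit.

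We can also bound the effects of the selected groups. Let $p_j(\theta)$ be the $p$-value computed from $X_j-\theta$, with the same $V_{ja}$. For $j\in\hat{\mathcal S}$, put $L_j=\sup\{\theta:p_j(\theta)\le\alpha\hat\kappa/m\}$, which is nonnegative.

**Proposition 2.** Suppose that, for every $j$, condition 1 of Assumption 1 holds with $X_j'=X_j-\theta_j$. Then the false coverage-statement rate (Benjamini and Yekutieli, 2005) satisfies
$$
\mathbb E\left[\frac{|\{j\in\hat{\mathcal S}:\theta_j<L_j\}|}{\max\{|\hat{\mathcal S}|,1\}}\right]\le\alpha .
$$

## 5 Numerical comparison

Table 1 compares three tests for which BH has a finite-sample guarantee. The entries are classical closed-form values (Hodges and Lehmann, 1956; Chernoff and Savage, 1958), carried over by Theorem 4. We report no simulations.

**Table 1.** Pitman efficiency relative to the $t$-test under location shifts.

| Test | Normal | Logistic | Laplace | Worst case |
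|---|---|---|---|---|
| Single order statistic (median) | 0.637 | 0.822 | 2 | 0 |
| Algorithm 1, Wilcoxon scores | 0.955 | 1.097 | 1.5 | 0.864 |
| Algorithm 1, normal scores | 1 | 1.047 | 1.273 | 1 |

The median is preferable for Laplace errors, but its efficiency has no positive lower bound. With normal scores, the distribution-free guarantee costs no Pitman efficiency relative to the $t$-test.

## 6 Discussion

We close with three comments. First, our tests are one-sided. Running them in each direction at level $\alpha/2$ controls the directional FDR at $\alpha$, because the combined false discovery proportion is at most the sum of the two separate ones.

Second, FDR control holds for every $m$, but Theorem 4 concerns fixed $m$ and local alternatives. We have not analysed power in the far tails.

Third, Theorem 1(b) uses the curvature of the Savage scores and does not apply to the unmodified Wilcoxon test. Whether BH controls the FDR exactly for that test remains open. What we have proved is exact control for a statistic whose null correlation with the rank sum is at least $n/(n+1)$.

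---

# Supplementary Material

## A Preliminaries

### A.1 Notation

The virtual threshold $\hat\kappa^{(j)}\in[m]$ is the value of $\hat\kappa$ after $p_j$ is replaced by $0$. We write $\mathcal W_j$ for the data and auxiliary random variables of all groups other than $j$. We write FDP for the ratio inside the expectation that defines the FDR.

The $b$th largest control is $Y_{[b]}$, and $\Delta_b=1-Y_{[b]}$. For uniform controls,
$$
\mathbb E\Delta_b^a=\frac{b(b+1)\cdots(b+a-1)}{(n+1)\cdots(n+a)}. \tag{A.1}
$$

### A.2 Auxiliary lemmas

The first lemma collects two published facts.

**Lemma 1.** (a) (Efron, 1965.) Let $\xi_1,\dots,\xi_k$ be independent with log-concave densities. Let $\varphi$ be bounded, measurable and nondecreasing in each coordinate. Then $\mathbb E\{\varphi(\xi)\mid\sum_a\xi_a=s\}$ is nondecreasing in $s$. Consequently, so is $\mathbb E\{\varphi(\xi)\mid\sum_a\xi_a\ge s\}$.

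(b) (Lovász and Vempala, 2007, Lemma 5.5.) A log-concave density on $\mathbb R$ with variance one is bounded by one.

**Lemma 2.** The threshold $\hat\kappa^{(j)}$ is a nonincreasing function of $(p_l)_{l\ne j}$. If $j\in\hat{\mathcal S}$, then $|\hat{\mathcal S}|=\hat\kappa=\hat\kappa^{(j)}$.

*Proof.* Lowering a $p$-value cannot lower any count in (1). This gives the monotonicity and the inequality $\hat\kappa\le\hat\kappa^{(j)}$. Maximality of $\hat\kappa$ gives $|\hat{\mathcal S}|=\hat\kappa$. If $j\in\hat{\mathcal S}$, then $p_j\le\alpha\hat\kappa^{(j)}/m$. The count at $r=\hat\kappa^{(j)}$ is then unchanged by replacing $p_j$ with $0$, so $\hat\kappa\ge\hat\kappa^{(j)}$. ∎

The next lemma supplies the monotone coordinates.

**Lemma 3.** Let $Z_1,\dots,Z_{n+k}$ be exchangeable and almost surely distinct, and let $\rho_a=|\{i<n+a:Z_i<Z_{n+a}\}|$. Let $\mathcal A$ consist of the order statistics of all $n+k$ values and the relative order of $Z_1,\dots,Z_n$.

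(a) The variables $\mathcal A,\rho_1,\dots,\rho_k$ are independent, and $\rho_a$ is uniform on $\{0,\dots,n+a-1\}$.

(b) For fixed $\mathcal A$, each of $Z_1,\dots,Z_n$ is a coordinatewise nonincreasing function of $(\rho_1,\dots,\rho_k)$.

*Proof.* The rank vector is a uniform permutation, independent of the order statistics. Inserting the last $k$ points one at a time gives a bijection between rank vectors and tuples formed by an order of the first $n$ points and $(\rho_1,\dots,\rho_k)$. These tuples form a product set, which proves (a).

For (b), fix $i\le n$ and let $r_a$ be the rank of $Z_i$, counted from below, among the first $n+a$ points. Then $r_0$ is determined by $\mathcal A$, and
$$
r_a=r_{a-1}+\mathbf 1\{\rho_a<r_{a-1}\}.
$$
The right side is nondecreasing in $r_{a-1}$ and nonincreasing in $\rho_a$. By induction, $r_k$ is nonincreasing in every $\rho_a$. Finally, $Z_i$ is the $r_k$th order statistic. ∎

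**Lemma 4.** Let group $j$ satisfy Assumption 1. Let $R\in[m]$ be a function of $(Y,\mathcal W_j)$ that is nonincreasing in each $Y_i$. Then, for $0<c<1/m$,
$$
\mathbb E\left[\frac{\mathbf 1\{p_j\le cR\}}{R}\right]\le c .
$$

*Proof.* By condition 2 of Assumption 1, replacing $X_j$ with $X_j'$ cannot decrease any $\rho_{ja}$, so it cannot increase $p_j$. The replacement does not affect $R$. We may therefore assume $X_j=X_j'$.

Apply Lemma 3 to $(Y,X_j)$ conditionally on $\mathcal W_j$, and put $\mathcal G=(\mathcal A,\mathcal W_j)$. The $u_{ja}$ are independent, uniform and independent of $\mathcal G$. Hence the variables $\xi_a=J(u_{ja})/(n+a)$ are independent of each other and of $\mathcal G$, and have log-concave densities. Their sum is $T_j$, and $p_j$ is uniform given $\mathcal G$.

Each $\rho_{ja}=\lfloor(n+a)u_{ja}\rfloor$ is a nondecreasing function of $\xi_a$. By Lemma 3(b), for fixed $\mathcal G$ each control is nonincreasing in $\xi$, so $R$ is nondecreasing in $\xi$. The event $\{p_j\le t\}$ has the form $\{T_j\ge s(t)\}$ with $s$ decreasing. Lemma 1(a) therefore shows that
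$$
g_r(t)=\mathbb P(R\ge r\mid p_j\le t,\mathcal G)
$$
is nonincreasing in $t$. Since $g_1=1$ and $g_{m+1}=0$,
$$
\begin{aligned}
\mathbb E\left[\frac{\mathbf 1\{p_j\le cR\}}{R}\,\Big|\,\mathcal G\right]
&=\sum_{r=1}^m\frac{cr}{r}\,\{g_r(cr)-g_{r+1}(cr)\}\\
&=c+c\sum_{r=2}^m\{g_r(cr)-g_r(c(r-1))\}\le c .
\end{aligned}
$$
Taking expectations completes the proof. ∎

## B Proofs of the results in Section 3

### B.1 Proof of Theorem 1(a)

Let $n\ge k^2$, and let $X_{[a]}$ be the $a$th largest value in a group. Define
$$
S=\max\{a\le k:X_{[a]}>Y_{[a^2]}\},
$$
with $S=0$ if there is no such $a$. This is a monotone rank statistic. Its exact $p$-value is $t_S$, where $t_a=\mathbb P(S\ge a)$.

Put $\pi_a=\mathbb P(X_{[a]}>Y_{[a^2]}\mid Y)$. This is a binomial tail probability, so
$$
\binom ka\Delta_{a^2}^a(1-\Delta_{k^2})^k\le\pi_a\le\binom ka\Delta_{a^2}^a .
$$
By (A.1), $\mathbb E\Delta_{a^2}^a\le e^{1/2}a^{2a}n^{-a}$. Hence, for fixed $k$, all large $n$ and $1\le a\le k$,
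$$
t_a\le\sum_{b=a}^k\mathbb E\pi_b\le2\binom ka a^{2a}n^{-a}.
$$
It follows that
$$
\frac{\pi_a}{t_a}\ge\frac12\left(\frac{n\Delta_{a^2}}{a^2}\right)^a(1-\Delta_{k^2})^k. \tag{B.1}
$$
As $n\to\infty$, the vector $(n\Delta_b)_{b\le k^2}$ converges in law to $(\Gamma_b)_{b\le k^2}$, the partial sums of independent standard exponential variables.

For each $x$, the event $\{\limsup_a(\Gamma_{a^2}-a^2)/a\ge x\}$ is a tail event. It has positive probability by the central limit theorem, and hence probability one. Since $(1+x/a)^a\to e^x$, we obtain $\sup_a(\Gamma_{a^2}/a^2)^a=\infty$ almost surely.

Choose $k$ so that $\max_{a\le k}(\Gamma_{a^2}/a^2)^a>2/\alpha$ with probability greater than $1-\varepsilon$. By (B.1), we can then fix $n$ so that
$$
\mathbb P\bigl(\pi_a>t_a/\alpha\text{ for some }1\le a\le k\bigr)>1-\varepsilon .
$$

Given $Y$, the groups are i.i.d. As $m\to\infty$, the fraction of $p$-values that are at most $t_a$ converges almost surely to a limit of at least $\pi_a$. If $\pi_a>t_a/\alpha$, then $\hat\kappa\ge1$ for all large $m$, and so $\mathrm{FDP}=1$. Fatou's lemma gives $\liminf_m\mathrm{FDR}>1-\varepsilon$. ∎

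### B.2 Proof of Theorem 1(b)

Let $N=n+2$ and $M=\binom N2$, with $n$ large enough that $\pi_0=1-7/(\alpha M)>0$. Count positions in the pooled sample from the top. The Savage score of position $i$ is $\sum_{l=i}^N1/l$.

For $i\ge4$, the pair of positions $(1,i)$ has a larger statistic than $(2,3)$ exactly when $\sum_{l=3}^{i-1}1/l<1$, that is, when $i\le7$. The seven most significant pairs are therefore
$$
(1,2),(1,3),\dots,(1,7),(2,3),
$$
with $p$-values $1/M,\dots,7/M$. Every other pair has $p$-value at least $8/M$.

*The configuration.* Let $m_1=\lceil6m/(\alpha M)\rceil$ groups have both observations equal to $2$, so that their $p$-value is $1/M$. Let $m_2=\lceil7m/(\alpha M)\rceil-m_1$ further groups have both observations equal to $x_0=1-3/N$. All remaining groups are null.

Let $D$ be the event that at most one control exceeds $x_0$. The $m_2$ groups have $p$-value at most $7/M$ on $D$, and at least $8/M$ on $D^c$. Let $K_r$ be the number of null $p$-values that are at most $r/M$.

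*A lower bound on the FDP.* On $D$ we have $\hat\kappa\ge m_1+m_2$. All $p$-values at most $7/M$ are then selected, and
$$
\mathrm{FDP}\ge K_7/(m_1+m_2+K_7).
$$
On $D^c$ we have $\hat\kappa\ge m_1$, and there are two cases. If the $m_2$ groups are not selected, then $\mathrm{FDP}\ge K_6/(m_1+K_6)$. If they are selected, then $\hat\kappa\ge8m/(\alpha M)$, so $\mathrm{FDP}\ge1/8-o(1)$ as $m\to\infty$.

For a null $p$-value $p$, put
$$
Q_r=(M/r)\,\mathbb P(p\le r/M\mid Y),\qquad Q=Q_7\mathbf 1_D+Q_6\mathbf 1_{D^c},\qquad x=\alpha\pi_0Q .
$$
The law of large numbers, applied given $Y$, shows that almost surely
$$
\liminf_{m\to\infty}\mathrm{FDP}\ge\min\{x/(1+x),\,1/8\}\ge x-2x^2. \tag{B.2}
$$

*The moments of $Q$.* We have $\mathbb EQ=\mathbb P(D\mid p\le7/M)+1-\mathbb P(D\mid p\le6/M)$. Let $B\sim\mathrm{Bin}(N,3/N)$ be the number of values above $x_0$ among the controls and one null group. It is independent of the positions of that group.

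The second largest control is in position 4 for the pairs $(1,2)$, $(1,3)$ and $(2,3)$, and then $D=\{B\le3\}$. It is in position 3 for the other four pairs, and then $D=\{B\le2\}$. Hence, as $n\to\infty$,
$$
\mathbb EQ=1+\left(\tfrac37-\tfrac26\right)\mathbb P(B=3)\longrightarrow1+\tfrac37e^{-3}.
$$
If $p\le7/M$, both observations of the group exceed $Y_{[6]}$. Thus $Q\le M\Delta_6^2/6$, and (A.1) gives $\mathbb EQ^2\le21$.

Since $\pi_0\to1$ as $n\to\infty$, Fatou's lemma and (B.2) yield
$$
\liminf_{n\to\infty}\liminf_{m\to\infty}\mathrm{FDR}\ge\alpha\left(1+\tfrac37e^{-3}-42\alpha\right).
$$
The right side exceeds $\alpha$ when $\alpha\le1/2000$, because $3e^{-3}/7>0.0213$. ∎

### B.3 Proof of Theorem 2

By (2), every $p_l$ is nondecreasing in each control. Thus $\hat\kappa^{(j)}$ is a function of $(Y,\mathcal W_j)$ that is nonincreasing in each control. Lemmas 2 and 4, with $c=\alpha/m$, give
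$$
\mathrm{FDR}\le\sum_{j\in\mathcal H_0}\mathbb E\left[\frac{\mathbf 1\{p_j\le\alpha\hat\kappa^{(j)}/m\}}{\hat\kappa^{(j)}}\right]\le\frac{\alpha m_0}{m}. \tag{B.3}
$$

For the PRDS property, use $\xi$ and $\mathcal G$ from the proof of Lemma 4. For fixed $\mathcal G$, all $m$ $p$-values are nonincreasing in $\xi$. So is the indicator that they lie in an increasing set $D$. By Lemma 1(a), its conditional mean given $T_j=s$ and $\mathcal G$ is nonincreasing in $s$. We may integrate over $\mathcal G$, because it is independent of $\xi$. The claim follows since $p_j$ is a decreasing function of $T_j$. ∎

## C Proofs of the results in Section 4

### C.1 Proof of Theorem 3

For each fixed order and each value of the $V_{la}$, the $p$-value $p_l$ is nondecreasing in each control. Hence so is $\tilde p_l$. The virtual threshold $R$ for group $j$, computed from $(\tilde p_l)_{l\ne j}$, therefore meets the conditions of Lemma 4.

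By (4) and the right-continuity of distribution functions,
$$
\mathbf 1\{\tilde p_j\le t\}\le\gamma^{-1}\,\mathbb P^*(p_j\le\gamma t).
$$
Reordering group $j$ preserves Assumption 1 and does not affect $R$. Lemma 4, applied to each order with $c=\gamma\alpha/m$, gives
$$
\mathbb E\left[\frac{\mathbf 1\{\tilde p_j\le\alpha R/m\}}{R}\right]\le\gamma^{-1}\cdot\frac{\gamma\alpha}{m}=\frac\alpha m .
$$
Summing over $j\in\mathcal H_0$ as in (B.3) proves the first claim. For the Monte Carlo version, include the draws of the other groups in $\mathcal W_j$ and apply Lemma 4 to each draw for group $j$. ∎

### C.2 Proof of Theorem 4

*The constants.* Both $U_N$ and $W_N$ are uniform, and $U_N-W_N\to0$ in probability. Approximating $J$ in $L^2(0,1)$ by continuous functions on $[0,1]$ shows that $\mathbb E\{J(U_N)-J(W_N)\}^2\to0$. Thus $c_N\to1$.

Also $c_N\ge0$, because $J(W_N)$ and $\mathbb E\{J(U_N)\mid W_N\}$ are centred nondecreasing functions of $W_N$. For Wilcoxon scores, the identity $\mathbb E(U_N\mid W_N)=\{1/2+(N-1)W_N\}/N$ gives $c_N=(N-1)/N$.

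*The correlation.* Drop the index $j$. Transform the pooled sample to uniform variables $W_1,\dots,W_{n+k}$, with the controls first, and define
$$
L=\frac1k\sum_{b=1}^kJ(W_{n+b})-\frac1n\sum_{i=1}^nJ(W_i).
$$
The variable $u_a$ is independent of $W_i$ for $i>n+a$. By Lemma 3(a), it is also independent of $\sum_{i\le n+a}J(W_i)$. It depends symmetrically on $W_1,\dots,W_{n+a-1}$. Therefore
$$
\operatorname{Cov}\{J(u_a),J(W_i)\}=\begin{cases}-c_{n+a}/(n+a-1),&i<n+a,\\ c_{n+a},&i=n+a,\\ 0,&i>n+a.\end{cases}
$$
Summing gives $\operatorname{Cov}\{J(u_a),L\}=c_{n+a}(n+k)/\{k(n+a-1)\}$. Using
$$
\sum_{a=1}^k\frac1{(n+a)(n+a-1)}=\frac{k}{n(n+k)},
$$
we obtain
$$
\operatorname{Cov}(T,L)\ge\frac{\bar c_n}{n},\qquad \operatorname{Var}T\le\frac{k}{n(n+k)},\qquad \operatorname{Var}L=\frac{n+k}{nk}.
$$
Hence $\operatorname{Corr}(T,L)\ge\bar c_n$.

The conditional mean of $L$ given the ranks and the $V_a$ is $(1/n+1/k)S$. Since $T$ is a function of these variables, replacing $L$ by this conditional mean preserves the covariance with $T$. It also cannot increase the variance. Thus $\operatorname{Corr}(T,S)\ge\bar c_n$.

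*The $p$-values.* Let $\bar T$ and $\bar S$ be the standardized statistics, so that $\mathbb E(\bar T-\bar S)^2\le\epsilon_n^2$. The density of $\bar T$ is a convolution of log-concave densities, so it is log-concave. By Lemma 1(b), it is at most one. For every $\delta>0$, Chebyshev's inequality then gives
$$
\sup_x|\mathbb P(\bar S\ge x)-\mathbb P(\bar T\ge x)|\le\delta+\epsilon_n^2/\delta^2 .
$$
Taking $\delta=\epsilon_n^{2/3}$, we get $|p-p^{\rm cl}|\le|\bar T-\bar S|+2\epsilon_n^{2/3}$. Taking expectations completes the proof of (a).

*Part (b).* First let all observations be i.i.d. The selected set is determined by comparing the $m$ $p$-values with the $m$ constants $\alpha r/m$. Each $p_j$ is uniform, and $p_j-p_j^{\rm cl}\to0$ in probability. So all these comparisons agree with probability tending to one.

For $\tilde p_j$, take $n$ large enough that $\gamma\ge1/2$. If $\mathbb P^*(|p_j-p_j^{\rm cl}|>\delta)<1-\gamma$, then $|q_j-p_j^{\rm cl}|\le\delta$. Two applications of Markov's inequality give
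$$
\mathbb P(|q_j-p_j^{\rm cl}|>\delta)\le\frac{\eta_n}{\delta(1-\gamma)}=\frac{\eta_n^{1/2}}{\delta}\longrightarrow0 .
$$
Since $\gamma\to1$, we have $\tilde p_j-p_j^{\rm cl}\to0$ in probability, and the same argument applies. Contiguity transfers both conclusions to the alternatives. ∎

### C.3 Proof of Proposition 1

Fix $j$. Condition on $\mathcal W_j$, on the unordered covariates of the controls and group $j$, and on which of these units are selected. This determines $\hat A$, the selected sample sizes, and whether $j$ is null.

The selected covariates are uniformly permuted among the selected units. If $j$ is null, the outcomes of these units are drawn from a common conditional distribution, so they are exchangeable and almost surely distinct. The other $p$-values depend on the controls only through the selected outcomes.

Lemma 4 therefore applies conditionally. It bounds the contribution of group $j$ to the FDR by $\alpha/m$, and this contribution is zero when $p_j=1$ or $j$ is non-null. Summing over $j$ proves the claim. ∎

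### C.4 Proof of Proposition 2

Subtracting $\theta$ preserves the relative order within a group, so $p_j(\theta)$ is nondecreasing in $\theta$. Suppose $j\in\hat{\mathcal S}$ and $\theta_j<L_j$. Then $p_j(\theta_j)\le\alpha\hat\kappa/m$, and $\hat\kappa=\hat\kappa^{(j)}$ by Lemma 2. The false coverage-statement rate is therefore at most
$$
\sum_{j=1}^m\mathbb E\left[\frac{\mathbf 1\{p_j(\theta_j)\le\alpha\hat\kappa^{(j)}/m\}}{\hat\kappa^{(j)}}\right].
$$
Lemma 4, applied to $X_j-\theta_j$, bounds each term by $\alpha/m$. ∎
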